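\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\G}{\mathcal{G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\Max}{\underline{\mathrm{Max}}\,\mathrm{mult}(X)}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Diff}{Diff}
\newcommand{\op}{\ord_{\varphi}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Par}[Thm]{}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{Thm}

\begin{document}

\title{Nash multiplicities and Hironaka's order via Taylor's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bravo, Encinas and Pascual-Escudero proved that Hironaka's order function in dimension $d$, at a point of maximum multiplicity of a $d$-dimensional variety, is the least normalized order of contact of an arc with the maximum multiplicity locus.

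We prove this theorem, in characteristic zero and in any codimension, in about a page. The proof rests on one estimate for coefficients, which is read off from Taylor's formula. It needs neither a reduction to hypersurfaces nor the finiteness theorem for elimination algebras.
\end{abstract}

\section*{Introduction}

Let $X$ be a variety of dimension $d$ over a field $k$ of characteristic zero. By Hironaka's theorem \cite{Hir}, finitely many blow ups at smooth centers make $X$ regular. To turn this into a procedure, one needs numerical invariants that select the centers.

\subsubsection*{Constructive resolution of singularities}

The multiplicity can serve as the first such invariant. Villamayor \cite{V14} showed that the set $\Max$ where it is largest is described, \'etale locally, by a Rees algebra $\G_X^{(n)}$ on a smooth $n$-dimensional scheme. Eliminating $n-d$ variables gives an algebra $\G_X^{(d)}$. Its order at a point $\xi$ is the next invariant, \emph{Hironaka's order function in dimension $d$}.

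\subsubsection*{Arcs}

An arc $\varphi$ in $X$ through $\xi$ has a \emph{Nash multiplicity sequence}, introduced by Lejeune-Jalabert \cite{LJ} for hypersurfaces and by Hickel \cite{Hi} in general. The number of steps until this sequence first drops is the integral part of a rational number $r_{X,\varphi}$, the \emph{order of contact} of $\varphi$ with $\Max$. Bravo, Encinas and Pascual-Escudero defined this number and proved the following \cite[Theorem 2.2.4]{BEP1}.

\medskip
\noindent\textbf{\textit{Main Theorem (\ref{thm:main}):}} For every $\xi\in\Max$,
$$\ord_\xi\G_X^{(d)}=\min_{\varphi}\left\{\frac{r_{X,\varphi}}{\ord(\varphi)}\right\},$$
the minimum being taken over the arcs in $X$ through $\xi$.
\medskip

The proof in \cite{BEP1} begins with hypersurfaces. It computes generators of the elimination algebra, studies diagonal and generic arcs, lifts them through a curve in $X$, and checks that genericity survives the lifting. The general case is then assembled from $n-d$ hypersurfaces. The same authors gave a second proof, valid over perfect fields, in \cite[Theorem 6.1]{BEP2}, and it is the shortest earlier proof we know. It relies on a theorem of Villamayor's elimination theory: the restriction of $\G_X^{(n)}$ to $X$ is finite over $\G_X^{(d)}$ (see \cite[3.8]{BEP2} and \cite[Theorem 4.11]{V07}).

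\subsubsection*{Our results}

We give a direct proof. Put $\delta=\ord_\xi\G_X^{(d)}$, and expand an element of weight $l$ of $\G_X^{(n)}$ as $\sum c_\alpha x^\alpha$ in the variables to be eliminated. Taylor's formula shows that
$$c_\alpha \text{ has order at least } \delta\,(l-|\alpha|).$$
We evaluate this estimate along an arc, first for the equations of $X$ and then for an arbitrary element. This gives the lower bound in every codimension at once. The same computation shows that any Puiseux series point of $X$ over an arc through the image of $\xi$ is itself an arc through $\xi$, of the same order as its projection. So any such point over a general line attains the minimum, and nothing has to be checked after lifting.

In particular, we compute no generators and use no finiteness theorem for Rees algebras. Nor do we use the multiplicity theorems of Zariski and Rees to compare an arc with its projection. From resolution theory we take only the existence of $\G_X^{(n)}$, which is needed to state the theorem and involves no arcs. The other inputs are textbook facts, listed in \ref{par:setting}.

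Several ingredients are borrowed. The use of a general line, and the comparison of the terms of a monic equation along an arc, come from \cite[Section 4.1]{BEP1}. Lemma \ref{lem:taylor} is an elementary form of the known splitting of a differential algebra along maximal contact; compare \cite{BE} and \cite[Proposition 4.5.6]{ABTW}. Lifting a line by Puiseux series is classical; see \cite{Sa} for a recent instance. Our contribution is to show that the estimate above replaces all the remaining steps.

Sections 1 and 2 define the two sides of the formula. The whole proof is Section \ref{sec:proof}. Two complements follow, and the proof uses neither. Section \ref{sec:nash} recovers the relation between $r_{X,\varphi}$ and the Nash sequence, and Section \ref{sec:perfect} adapts the argument to perfect fields.

\section{Rees algebras and Hironaka's order function}

\subsection{Rees algebras}

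The field $k$ has characteristic zero except in Section \ref{sec:perfect}. Let $V=\Spec(R)$ be smooth over $k$, and let $\nu_\eta$ be the order function of the regular local ring $\mathcal{O}_{V,\eta}$.

\begin{Def}
A \emph{Rees algebra} on $V$ is a finitely generated graded $R$-subalgebra $\G=\bigoplus_{l\geq0}I_lW^l$ of $R[W]$. Its \emph{order} and its \emph{singular locus} are
$$\ord_\eta\G=\inf_{l\geq1}\frac{\nu_\eta(I_l)}{l},\qquad \Sing(\G)=\{\eta\in V:\ord_\eta\G\geq1\}.$$
As $\nu_\eta$ is a valuation, a finite order is attained at one of the homogeneous generators, and passing to the integral closure does not change the order.
\end{Def}

\begin{Def}
Set $I_l=R$ for $l\leq0$. The algebra $\G$ is \emph{differentially closed} if $D(I_l)\subset I_{l-j}$ for every $k$-linear differential operator $D$ of order at most $j$. In that case $I_l\subset I_{l-1}$, so $I_aI_b\subset I_{a+b}$ for all integers $a,b$. We write $\Diff(\G)$ for the smallest differentially closed Rees algebra containing $\G$.
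\end{Def}

\subsection{Local presentations and elimination algebras}

Let $m$ be the maximum multiplicity of $X$. If $X\subset V$, a Rees algebra $\G$ \emph{represents the multiplicity} of $X$ when $\Sing(\G)$ is the set of points of multiplicity $m$, and this remains true along every sequence of smooth morphisms and blow ups at smooth centers in the singular locus. Under a smooth morphism, $X$ and $\G$ are pulled back. Under a blow up $V_1\to V$ with exceptional divisor $E$, one replaces $X$ by its strict transform and $I_l$ by $I(E)^{-l}I_l\mathcal{O}_{V_1}$.

\begin{Thm}[Villamayor {\cite[5.7 and 7.1]{V14}}]\label{thm:pres}
Let $X$ be a $d$-dimensional variety over a perfect field $k$, and let $\xi\in\Max$. After replacing $X$ by an affine \'etale neighbourhood $\Spec(B)$ of $\xi$, there exist
\begin{enumerate}
\item a smooth $d$-dimensional domain $S\subset B$ and a presentation $B=R/I(X)$, where $R=S[x_1,\ldots,x_{n-d}]$;
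\item monic polynomials $f_i\in S[x_i]\cap I(X)$ of degrees $b_i\geq1$, for $i=1,\ldots,n-d$,
\end{enumerate}
such that the multiplicity of $X$ is represented by
$$\G_X^{(n)}=\Diff\big(R[f_1W^{b_1},\ldots,f_{n-d}W^{b_{n-d}}]\big)=\bigoplus_{l\geq0} I_lW^l.$$
\end{Thm}

If $\xi$ is not closed, one takes a presentation at a closed point of its closure. This also serves for $\xi$, because \'etale morphisms are open.

\begin{Def}\label{def:elim}
The \emph{elimination algebra} is $\G_X^{(d)}=\G_X^{(n)}\cap S[W]$. \emph{Hironaka's order in dimension $d$}, written $\ord_\xi\G_X^{(d)}$, is its order at the image of $\xi$ in $\Spec(S)$.
\end{Def}

This number is known not to depend on the choices made \cite{BV1,BV2}. Our proof applies to every presentation as in Theorem \ref{thm:pres}.

\section{Arcs and Nash multiplicity sequences}

\subsection{Arcs through a point}

An \emph{arc through $\xi$} is a local homomorphism of $k$-algebras $\varphi:\mathcal{O}_{X,\xi}\to K[[t]]$, where $K$ is any field containing $k$. For a function $g$ put $\op(g)=\ord_t\varphi(g)$; for an ideal, take the least value on its elements. The \emph{order} $\ord(\varphi)$ is the value of $\op$ on the maximal ideal. Let $\mathcal{L}_\xi(X)$ consist of the arcs through $\xi$ of finite order. These are the arcs for which the quotient in the Main Theorem makes sense.

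After a finite extension of $K$, an arc lifts to any \'etale neighbourhood of $\xi$. Conversely, arcs in the neighbourhood map to arcs in $X$. Both operations preserve the order, so we may work in the neighbourhood of Theorem \ref{thm:pres}.

\begin{Def}
The graph of $\varphi$ is an arc in $X_0=X\times\mathbb{A}^1_k$ through $\xi_0=(\xi,0)$. Inductively, let $X_{s+1}$ be the blow up of $X_s$ at $\xi_s$, localizing first if $\xi_s$ is not closed, and let $\xi_{s+1}$ be the center of the lifted graph. The multiplicities $m_s$ of $X_s$ at $\xi_s$ form the \emph{Nash multiplicity sequence} $m=m_0\geq m_1\geq\cdots$. The \emph{persistence} $\rho_{X,\varphi}$ is the least $s$ with $m_s<m$, or $\infty$ if there is none.
\end{Def}

\subsection{The order of contact}

\begin{Def}[{\cite[Section 3.2]{BEP1}}]\label{def:r}
Let $C\cong\Spec(K[[t]])$ be the graph of $\varphi$ in $\Spec(R\otimes_kK[[t]])$. Form the algebra generated by $\G_X^{(n)}$ and by the equations of $C$ in weight one. The \emph{order of contact} $r_{X,\varphi}$ is the order, at the closed point, of its restriction to $C$.
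\end{Def}

Restriction to $C$ kills the equations of $C$ and sends $g\in R$ to $\varphi(g)$. So the definition reads
\begin{equation}\label{eq:r}
r_{X,\varphi}=\inf_{l\geq1}\frac{\op(I_l)}{l}.
\end{equation}

\begin{Thm}[\textbf{Main Theorem}]\label{thm:main}
Let $X$ be a variety of dimension $d$ over a field of characteristic zero, and let $\xi\in\Max$ be any point, closed or not. Then
$$\ord_\xi\G_X^{(d)}=\min_{\varphi\in\mathcal{L}_\xi(X)}\left\{\frac{r_{X,\varphi}}{\ord(\varphi)}\right\}.$$
\end{Thm}

If $m=1$, every $I_l$ with $l\geq1$ vanishes on $X$, and both sides are infinite. From now on $m>1$.

\section{Proof of the main result}

\subsection{Rees algebras and orders along an arc}\label{sec:proof}

\begin{Par}\label{par:setting}\textbf{Notation and hypothesis.}
Take a presentation as in Theorem \ref{thm:pres}. Replace $S$ by its local ring at the image of $\xi$, and extend $R$, $B$ and the $I_l$ accordingly. Let $\n$ be the maximal ideal of $S$, $\kappa$ its residue field and $\nu$ its order function. Let $\m\subset R$ be the ideal of $\xi$. Put
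$$\delta=\ord_\xi\G_X^{(d)}=\inf_{l\geq1}\frac{\nu(I_l\cap S)}{l}.$$
Translating each $x_i$ by an element of $S$ changes neither Rees algebra, so we may assume that $f_i$ has no term in $x_i^{b_i-1}$. We write $\partial_i=\partial/\partial x_i$ and use multi-index notation.

Three textbook facts will be used.
\begin{enumerate}
\item[(a)] (Cohen) There is a $k$-algebra isomorphism $\widehat S\cong\kappa[[z_1,\ldots,z_h]]$, where $h=\dim S$ \cite[\S\S28--29]{Ma}.
\item[(b)] (Puiseux) If $K$ is algebraically closed of characteristic zero, so is $\bigcup_{N}K((t^{1/N}))$ \cite[Corollary 13.15]{Ei}.
\item[(c)] A homomorphism from a ring to an algebraically closed field extends to any integral extension ring \cite[VII, Proposition 3.1]{La}.
\end{enumerate}
\end{Par}

\subsubsection*{An auxiliary result}

\begin{Lemma}\label{lem:taylor}
Each $x_i$ lies in $I_1$. If $g=\sum_\alpha c_\alpha x^\alpha\in I_l$, with $c_\alpha\in S$, then $c_\alpha\in I_{l-|\alpha|}$ for every $\alpha$.
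\end{Lemma}

\begin{proof}
We have $b_i!\,x_i=\partial_i^{\,b_i-1}f_i\in I_1$. By Taylor's formula for the polynomial $\partial^\alpha g$,
$$\alpha!\,c_\alpha=(\partial^\alpha g)(0)=\sum_\gamma\frac{(-x)^\gamma}{\gamma!}\,\partial^{\alpha+\gamma}g,$$
and each summand lies in $I_{|\gamma|}\,I_{l-|\alpha|-|\gamma|}\subset I_{l-|\alpha|}$.
\end{proof}

\begin{Rem}\label{rem:delta}
Since $x_i\in I_1\subset\m$, we have $\m=\n R+(x_1,\ldots,x_{n-d})$. By the lemma, $\G_X^{(d)}$ is the image of $\G_X^{(n)}$ under $x\mapsto0$, so it is indeed finitely generated.\footnote{Localizing $\G_X^{(n)}$ at $\m$ before intersecting with $S[W]$ gives the same algebra. If $c\in S$ and $pc\in I_l$ with $p\notin\m$, then $p(0)c\in I_l$ by the lemma, and $p(0)$ is a unit.} Setting $x=0$ in $I_l\subset\m^l$ shows that $\delta\geq1$. Also $\delta<\infty$, for otherwise the lemma would give $f_i=x_i^{b_i}$ for all $i$, and the reduced ring $B$ would be $S$, contrary to $m>1$. Finally, the lemma and the definition of $\delta$ give
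\begin{equation}\label{eq:key}
\nu(c_\alpha)\geq\delta\,(l-|\alpha|)\qquad\text{whenever }\sum c_\alpha x^\alpha\in I_l.
\end{equation}
\end{Rem}

\subsubsection*{The inequality and the equality}

We allow poles in the next statement, so that it also applies to the liftings constructed afterwards.

\begin{Thm}\label{thm:ineq}
Let $\varphi:B\to K((t))$ be a homomorphism of $k$-algebras such that $\varphi(S)\subset K[[t]]$ and $N=\op(\n)$ is positive and finite. Then $\varphi$ is an arc through $\xi$, and
$$\ord(\varphi)=N,\qquad r_{X,\varphi}\geq N\delta.$$
\end{Thm}

\begin{proof}
For $c\in S$ we have $\op(c)\geq N\nu(c)$. Write $f_i=x_i^{b_i}+\sum_{j\geq2}a_jx_i^{b_i-j}$. By \eqref{eq:key}, $\op(a_j)\geq jN\delta$. If $\op(x_i)<N\delta$, then $x_i^{b_i}$ would have smaller order along $\varphi$ than every other term of $f_i$, contradicting $\varphi(f_i)=0$. Hence
$$\op(x_i)\geq N\delta\geq N\qquad\text{for all }i.$$
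Thus $\varphi(B)\subset K[[t]]$ and $\op(\m)=N$, that is, $\varphi$ is an arc through $\xi$ of order $N$. For any $\sum c_\alpha x^\alpha\in I_l$, a second use of \eqref{eq:key} gives
$$\op(c_\alpha x^\alpha)\geq N\delta\,(l-|\alpha|)+N\delta\,|\alpha|=N\delta\, l.$$
So $r_{X,\varphi}\geq N\delta$ by \eqref{eq:r}.
\end{proof}

\begin{Thm}\label{thm:eq}
Some $\varphi\in\mathcal{L}_\xi(X)$, with coefficients in the algebraic closure $K$ of $\kappa$, satisfies $r_{X,\varphi}=\delta\cdot\ord(\varphi)$.
\end{Thm}

\begin{proof}
Choose $l\geq1$ and $q\in I_l\cap S$ with $\nu(q)=\delta l$. Regard $q$ as a power series by (a). As $k$ is infinite, there is a nonzero $u\in k^h$ at which the initial form of $q$ does not vanish. The substitution $z_j\mapsto u_jt$ defines a homomorphism $S\to K[[t]]$ under which $\n$ has order $1$ and $q$ has order $\delta l$.

The $f_i$ are monic, so $B$ is finite over $S$. By (b) and (c), this homomorphism extends to $B\to K((t^{1/N}))$ for some $N$. Replacing $t$ by $t^N$, we obtain $\varphi:B\to K((t))$ with $\op(\n)=N$ and $\op(q)=N\delta l$. By Theorem \ref{thm:ineq}, $\varphi$ is an arc through $\xi$ of order $N$, and
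\[N\delta\leq r_{X,\varphi}\leq\frac{\op(q)}{l}=N\delta.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $B$ is finite over $S$, the ideal $\n\mathcal{O}_{X,\xi}$ contains a power of the maximal ideal. So Theorem \ref{thm:ineq} applies to every $\varphi\in\mathcal{L}_\xi(X)$ and gives $r_{X,\varphi}/\ord(\varphi)\geq\delta$. By Theorem \ref{thm:eq}, equality is attained.
\end{proof}

\begin{Rem}
The last display holds for every arc with $\op(q)=\nu(q)\cdot\op(\n)$. So the minimum is attained whenever the projection of the arc to $\Spec(S)$ has its tangent direction outside the tangent cone of $q=0$.
\end{Rem}

\subsection{Consequences for Nash multiplicity sequences}\label{sec:nash}

The two statements below are due to Bravo, Encinas and Pascual-Escudero \cite{BEP1,BEP2}. We derive them from \eqref{eq:r}, so that the intrinsic meaning of $r_{X,\varphi}$ need not be quoted either.

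\begin{Prop}\label{prop:rho}
For every $\varphi\in\mathcal{L}_\xi(X)$ we have $\rho_{X,\varphi}=\lfloor r_{X,\varphi}\rfloor$.
\end{Prop}

\begin{proof}
Let $V$ be the smooth ambient scheme of the presentation. Perform the blow ups on $V\times\mathbb{A}^1_k$, and let $A_s$ be the ambient local ring at $\xi_s$. The coordinate $t$ of $\mathbb{A}^1_k$ has order one along the graph. Hence it is a regular parameter of each $A_s$ and defines each exceptional divisor there. If $m_0=\cdots=m_{s-1}$, the $s$-th transform of $\G_X^{(n)}$ is therefore given by the ideals $t^{-sl}I_lA_s$. So $m_s=m$ if and only if
\begin{equation}\label{eq:cond}
\nu_{\xi_s}(g)\geq(s+1)\,l\qquad\text{for all }l\geq1\text{ and }g\in I_l.
\end{equation}
Let $y_1,\ldots,y_n$ be \'etale coordinates on $V$ near $\xi$. We claim that
\begin{equation}\label{eq:ords}
\nu_{\xi_s}(g)=\min_\alpha\big\{\op(\partial_y^\alpha g)+(s+1)|\alpha|\big\}.
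\end{equation}
Granting this, \eqref{eq:cond} is equivalent to $r_{X,\varphi}\geq s+1$. For one implication take $\alpha=0$, and for the other use $\partial_y^\alpha g\in I_{l-|\alpha|}\mathcal{O}_{V,\xi}$. The proposition follows.

If $K=k$, then $\widehat{A}_s=K[[t,Y_1,\ldots,Y_n]]$ with $y_j=\varphi(y_j)+t^sY_j$. Taylor's formula $g=\sum_\alpha\varphi(\partial^\alpha_yg)\,t^{s|\alpha|}Y^\alpha/\alpha!$ gives \eqref{eq:ords}.

For general $K$, this computes the order of $g$ in the ring $A'_s$ obtained in the same way from $V\otimes_kK$. It remains to see that $A_s\to A'_s$ preserves orders. We show by induction that, modulo $t$, this map is flat with regular closed fiber. A regular system of parameters $t,w_1,\ldots,w_c$ of $A_s$ then extends to one, $t,w_1,\ldots,w_n$, of $A_s'$, and so orders are preserved. For $s=0$, the map modulo $t$ is a localization of $\mathcal{O}_{V,\xi}\to\mathcal{O}_{V,\xi}\otimes_kK$. For $s+1$, it is a localization of the inclusion of polynomial rings
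$$k(\xi_s)[w_1/t,\ldots,w_c/t]\subset K[w_1/t,\ldots,w_n/t].$$
In characteristic zero, both maps are flat with regular fibers.
\end{proof}

\begin{Cor}
Let $\varphi_j$ be obtained from $\varphi$ by substituting $t^j$ for $t$. Then $r_{X,\varphi}=\lim_{j}\rho_{X,\varphi_j}/j$, and
$$\ord_\xi\G_X^{(d)}=\min_{\varphi\in\mathcal{L}_\xi(X)}\ \lim_{j\to\infty}\frac{\rho_{X,\varphi_j}}{\ord(\varphi_j)}.$$
In particular, neither $r_{X,\varphi}$ nor $\ord_\xi\G_X^{(d)}$ depends on the presentation.
\end{Cor}

\begin{proof}
By \eqref{eq:r} and Proposition \ref{prop:rho}, $\rho_{X,\varphi_j}=\lfloor j\,r_{X,\varphi}\rfloor$. Now apply Theorem \ref{thm:main}. For the last assertion, note that blow ups and multiplicities are compatible with \'etale morphisms, so the Nash sequence is the same in every \'etale neighbourhood.
\end{proof}

\subsection{The case of a perfect field}\label{sec:perfect}

Let $k$ now be any perfect field. Keep Definitions \ref{def:elim} and \ref{def:r} and the notation of \ref{par:setting}, but do not translate the $x_i$. Lemma \ref{lem:taylor} may fail, and a determinant takes its place. The idea of using characteristic polynomials is Villamayor's \cite{V07}; the proof below avoids his universal elimination algebra. Define operators $\Delta^\alpha$ on $R$ by $g(x+T)=\sum_\alpha\Delta^\alpha(g)\,T^\alpha$.

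\begin{Lemma}\label{lem:det}
Let $(J_l)_{l\in\mathbb{Z}}$ be a decreasing sequence of ideals of $R$ with $J_0=R$, $J_aJ_b\subset J_{a+b}$, $\Delta^\alpha(J_l)\subset J_{l-|\alpha|}$ and $f_i\in J_{b_i}$. Then every $g\in J_l$ satisfies in $B$ an equation
$$g^M+c_1g^{M-1}+\cdots+c_M=0,\qquad c_j\in J_{jl}\cap S.$$
\end{Lemma}

\begin{proof}
Take the characteristic polynomial of multiplication by $g$ on the free $S$-module $R/(f_1,\ldots,f_{n-d})$. By Cayley--Hamilton, it vanishes at $g$ in $B$. Extending scalars from $S$ to $R$, we see that it is also the characteristic polynomial of $g(x+T)$ on $R[T]/(f_i(x_i+T_i))_i$. This module has basis $T^\alpha$, $0\leq\alpha_i<b_i$.

Put $F_p=\bigoplus_\gamma J_{p-|\gamma|}T^\gamma\subset R[T]$. Then $F_pF_{p'}\subset F_{p+p'}$ and $f_i(x_i+T_i)\in F_{b_i}$, so taking remainders modulo these monic polynomials preserves each $F_p$. As $T^\alpha g(x+T)\in F_{l+|\alpha|}$, the matrix entry in position $(\gamma,\alpha)$ lies in $J_{l+|\alpha|-|\gamma|}$. Hence every principal $j\times j$ minor lies in $J_{jl}$, and so does $c_j$.
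\end{proof}

\begin{Thm}[{\cite[Theorem 6.1]{BEP2}}]
Theorem \ref{thm:main} holds over every perfect field.
\end{Thm}

\begin{proof}
Let $\varphi:B\to K[[t]]$ be a homomorphism of $k$-algebras with $N=\op(\n)$ positive and finite. An equation as in the lemma gives $\op(g)\geq N\min_j\nu(c_j)/j$. Taking $J_l=I_l$, we get $\op(I_l)\geq N\delta l$. Next take $J_l=\m^l$. The ideal $\m$ is maximal because $B$ is finite over $S$, and $\m^l\cap S=\n^l$ because $R$ is smooth over $S$. We get $\op(\m)=N$. So $\varphi$ is an arc through $\xi$ of order $N$, with $r_{X,\varphi}\geq N\delta$.

For the equality we use a divisorial arc, as in \cite{BEP3}. Choose a prime of $B$ over $(0)\subset S$. Its residue field is finite over the fraction field of $S$, so $\nu$ extends to a discrete valuation on it. The valuation ring contains the image of $B$, by integrality. As $k$ is perfect, its completion is $k$-isomorphic to some $K[[t]]$ \cite[Theorem 28.3]{Ma}. The resulting $\varphi$ satisfies $\op=N\nu$ on $S$ for some $N\geq1$. Therefore $r_{X,\varphi}\leq\inf_l\op(I_l\cap S)/l=N\delta$.
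\end{proof}

\end{document}
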